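# Hexagons of arbitrary orientation under resonant stripe forcing

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a system without up–down symmetry, a resonant stripe forcing removes hexagons that are aligned with it once its amplitude exceeds a known critical value. We show that this value is far too small to remove hexagons in general. For 2:1 and 1:1 forcing we find all linearly stable stationary solutions of amplitude equations with any finite number of differently oriented mode triads. This gives, in closed form, the exact amplitude beyond which hexagons of every orientation are unstable. For the 2:1 resonance it is at least eight times the value for aligned hexagons. The results are proved for the illuminated Lengyel–Epstein model on periodic cells, near the points where its quadratic coefficient vanishes. There the rescaled thresholds are $2$ and $1.045\ldots$ instead of $1/4$ and $4/27$. In the unbounded plane we obtain the exact stability threshold of the locked stripes, and we show that rotated hexagons have no sideband instability at leading order up to forcing amplitudes $2$ and $1$, respectively.

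## I. Introduction

A spatially periodic modulation lets an experimenter prescribe the wavelength, orientation and position of a self-organized pattern. It has been applied to convection [1] and to photosensitive chemical reactions [2,3]. Further work has charted the range in which stripes lock to the modulation, the rectangular and oblique patterns that arise off resonance [4,5], and the hexagons induced by a traveling modulation [6].

When the up–down symmetry is broken, the imposed stripes have to compete with hexagons. Peter *et al.* [7] studied this competition for one triad of modes, with one wave vector along the forcing. For a 2:1 resonance they found that distorted hexagons disappear when the rescaled forcing amplitude exceeds

$$G_{1c}=\frac{1}{4(\rho-1)},\tag{1}$$

where $\rho$ is the cubic cross coupling within the triad. For a 1:1 resonance they displayed a similar limit graphically. The value (1) already occurs in Matthews' analysis of a triad with unequal growth rates [8], and Yang, Rademacher and Siero proved a related stabilization of stripes by advection [9]. In these works the hexagons share a wave vector with the preferred stripes. The competition of several triads has been analyzed without forcing [10,11].

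How strong must the forcing be to remove hexagons of *every* orientation? An isotropic system forms hexagons at any angle, and a rotated hexagon actively damps the mode that the forcing drives. Let $\nu$ be the coupling between different triads, with $1<\rho\le\nu$. We prove that linearly stable hexagons exist, for some value of the control parameter, if and only if the forcing amplitude is at most

$$G_1^*=\frac{3\nu-\rho-2}{(\rho-1)^2}\quad(2{:}1),\qquad G_2^*=(D_*-\nu+1)\left(\frac{G_1^*}{D_*}\right)^{3/2}\quad(1{:}1),\tag{2}$$

where $D_*=4\nu^2/(\rho+1)+\nu-3$. In particular $G_1^*\ge 8G_{1c}$.

The Lengyel–Epstein model is set up in Sec. II, and Sec. III locates the parameters for which an amplitude expansion is asymptotically exact. The amplitude equations are derived in Sec. IV. Their stable solutions are classified in Sec. V, which yields Eq. (2). In Sec. VI we return to the full model, first on periodic cells and then in the plane. Section VII gives conclusions.

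## II. The illuminated Lengyel–Epstein model

With $h(u)=u/(1+u^2)$, the model reads [12]

$$\begin{aligned}\partial_tu&=a-cu-4vh(u)-\phi-M+\Delta u,\\ \partial_tv&=\sigma\,[\,cu-vh(u)+\phi+M+d\Delta v\,].\end{aligned}\tag{3}$$

Here $\phi$ is the mean illumination and $M=2\tilde G\cos k_mx$ is its modulation. We use the homogeneous state $(u_0,v_0)$ of the unforced problem as parameters, so that $a=5v_0h$ and $\phi=v_0h-cu_0$. From now on $h,h',\dots$ are evaluated at $u_0$. We take $u_0>1$, so that $h'<0$. Define $z>0$, $k_c$ and $\varepsilon$ by

$$h=5cdz^2,\qquad k_c^2=5cz,\qquad \varepsilon=-v_0h'-\tfrac c4(1+10z+5z^2).\tag{4}$$

The deviation $\mathbf w=(u_1,v_1)^T$ from the homogeneous state obeys

$$\partial_t\mathbf w=L(-\Delta)\mathbf w+\mathbf b\,[\varepsilon u_1-N(\mathbf w)]+\mathbf fM,\tag{5}$$

with $\mathbf b=(4,\sigma)^T$, $\mathbf f=(-1,\sigma)^T$ and

$$L(s)=\begin{pmatrix}(2+z)k_c^2-s&-4dzk_c^2\\ \sigma k_c^2(1+z)^2/(4z)&-\sigma d(zk_c^2+s)\end{pmatrix}.\tag{6}$$

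The function $N$ is the nonlinear part of $vh(u)$. In terms of $E_0=(1+z)/(4dz)$ and $\psi=v_1-E_0u_1$,

$$N=-\tfrac\delta2u_1^2+h'u_1\psi+\tfrac\gamma3u_1^3+\tfrac12h''u_1^2\psi+O(|\mathbf w|^4),\tag{7}$$

$$\delta=-v_0h''-2h'E_0,\qquad \gamma=\tfrac12v_0h'''+\tfrac32h''E_0 .\tag{8}$$

## III. Turing threshold and degenerate points

We have $\det L(s)=\sigma d\,(s-k_c^2)^2$. We assume $\sigma d>1+2/z$, so that the trace of $L(s)$ is negative for all $s\ge0$. Then $\varepsilon=0$ is the Turing threshold and $k_c$ is the critical wave number. The right and left null vectors of $L(k_c^2)$ are $\mathbf e=(1,E_0)^T$ and $\boldsymbol\ell=((1+z)/4,\,-z/\sigma)$. They satisfy

$$\boldsymbol\ell\mathbf b=1,\qquad \boldsymbol\ell\mathbf f=-\frac{1+5z}{4},\qquad \boldsymbol\ell\mathbf e=\tau_0=\frac{1+z}{4}\Big(1-\frac1{\sigma d}\Big)>0 .\tag{9}$$

Near $s=k_c^2$ the small eigenvalue $\lambda_0(s)$ is real. For its eigenvector $\mathbf e(s)$ with $u_1=1$ one finds, to leading order in $s-k_c^2$,

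$$\tau_0\lambda_0=-\frac{(s-k_c^2)^2}{4k_c^2},\qquad \psi=-\frac{s-k_c^2}{4h}.\tag{10}$$

Quadratic and cubic terms balance at small amplitude only if $\delta$ is small. At $\varepsilon=0$, Eq. (8) gives

$$\delta=\frac{ch'}{2h}\left[1+5z-(1+10z+5z^2)\frac{u_0^2+1}{(u_0^2-1)^2}\right].\tag{11}$$

The last fraction decreases strictly with $u_0$ and equals one at $u_0^2=3$. For every $z>0$, therefore, $\delta$ has exactly one zero. It is simple and lies at $u_0^2>3$. At this *degenerate point* we have $E_0=-v_0h''/(2h')$, and Eq. (8) reduces to

$$\gamma=\frac{3v_0}{(u_0^2+1)^2(u_0^2-1)}=\frac{3c(1+5z)}{4(u_0^2+1)}>0 .\tag{12}$$

The illumination there is $\phi=cu_0[(1+5z)(u_0^2-1)/4-1]$, which is positive at least for $z\ge1/5$. For example, $u_0=2$ and $c=0.7$ give $z=(\sqrt{17}-1)/10$, $a\approx13.4$, $d\approx1.17$ and $\phi\approx1.29$. These values are close to those used in Ref. [7].

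Below we fix $c$, $z$ and $\sigma d$, and vary $(u_0,v_0)$ near a degenerate point. Then $k_c$ is fixed, and so is $L$ up to a rescaling of $v_1$. The pair $(\varepsilon,\delta)$ serves as local coordinates in parameter space.

## IV. Amplitude equations for all orientations

### A. Derivation

We consider periodic fields whose wave vectors lie in a lattice $\Gamma$ that contains $\mathbf k_1=(k_c,0)$ and is invariant under rotation by $60^\circ$. Any periodic cell that carries both the forcing and a hexagon of wave number $k_c$ has a multiple of this kind.

The critical vectors of $\Gamma$ form finitely many triads $\pm\mathbf k_{\alpha j}$, $j=1,2,3$, with $\sum_j\mathbf k_{\alpha j}=0$. The *aligned* triad $\alpha=0$ contains $\mathbf k_{01}=\mathbf k_1$. The others are called *rotated*, and we assume that there is at least one. The simplest example is the lattice of spacing $k_c/\sqrt7$, whose two triads differ by $21.8^\circ$.

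We scale

$$\varepsilon=\frac{\delta^2}{\gamma}\eta,\qquad \bar t=\frac{\delta^2t}{\tau_0\gamma},\qquad \tilde G=\begin{cases}\dfrac{12h}{|h'|(1+5z)}\dfrac{\delta^2}{\gamma}\,G_1,&k_m=2k_c,\\[3mm] -\dfrac{4}{1+5z}\dfrac{\delta^3}{\gamma^2}\,G_2,&k_m=k_c.\end{cases}\tag{13}$$

The sign of $\tilde G$ can be changed by a shift in $x$. Thus one of $G_1,G_2$ is taken positive, and the other is zero.

We apply the center manifold theorem [13] in the Sobolev space $H^2$ of the cell. For small parameters it provides a locally invariant graph over the kernel of $L$, which is smooth in all variables and inherits the symmetries of Eq. (5). The graph contains all small stationary solutions and attracts nearby solutions exponentially, with asymptotic phase. Each eigenvalue of a small stationary solution either belongs to the reduced equation or has real part below a negative constant.

Let $\mathbf e\,\mathcal U(\mathbf x)$ be the kernel component of $\mathbf w$. Count $\mathcal U$ and $\delta$ as first order, and count $\varepsilon$ and $\tilde G$ according to Eq. (13). Since $\psi=0$ on the kernel, $N(\mathbf e\,\mathcal U)$ is of *third* order. The graph is therefore

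$$\mathbf w=\mathbf e\,\mathcal U+\mathbf w_M+O(3).$$

For 1:1 forcing $\mathbf w_M=0$. For 2:1 forcing $\mathbf w_M=-L(4k_c^2)^{-1}\mathbf fM$, and inversion of the matrix (6) gives

$$\psi_M=\frac{1+5z}{12h}\,M .\tag{14}$$

Let $\Pi$ be the projection onto the critical Fourier modes. Multiplying Eq. (5) by $\boldsymbol\ell$ and projecting, we obtain

$$\tau_0\partial_t\mathcal U=\Pi\Big[\varepsilon\mathcal U+\tfrac\delta2\mathcal U^2-\tfrac\gamma3\mathcal U^3-h'\psi_M\mathcal U-\tfrac{1+5z}{4}M\Big]+O(4).\tag{15}$$

Now put $\mathcal U=(\delta/\gamma)U$ with $U=\sum A_{\alpha j}e^{i\mathbf k_{\alpha j}\cdot\mathbf x}+\text{c.c.}$ Two geometric facts determine the resonant terms. The sum of two critical vectors is critical only within a triad. A nonzero vector is the sum of two critical vectors in at most one way. With $S_\alpha=\sum_j|A_{\alpha j}|^2$ and $S=\sum_\alpha S_\alpha$, we find

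$$\partial_{\bar t}A_{\alpha j}=\big[\eta-|A_{\alpha j}|^2-\rho(S_\alpha-|A_{\alpha j}|^2)-\nu(S-S_\alpha)\big]A_{\alpha j}+A^*_{\alpha l}A^*_{\alpha m},\tag{16}$$

where $\{j,l,m\}=\{1,2,3\}$. The equation for the *resonant mode* $A\equiv A_{01}$ has the additional term $G_1A^*+G_2$. The error in Eq. (16) is $O(\delta)$, together with its first derivatives, on bounded sets.

For the Lengyel–Epstein model $\rho=\nu=2$. Judd and Silber [11] showed that the coupling between triads is independent of their angle at the degenerate points of general two-component reaction–diffusion systems. We therefore study Eq. (16) for all $1<\rho\le\nu$, and write

$$r=\rho-1,\qquad n=\nu-1,\qquad g(A)=G_1A+G_2 .$$

With only the aligned triad retained, Eq. (16) is the system of Ref. [7].

### B. Functional

Equation (16) is the gradient flow $\partial_{\bar t}A_{\alpha j}=-\partial\mathcal F/\partial A_{\alpha j}^*$ of

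$$\mathcal F=-\eta S+\frac\nu2S^2-\sum_\alpha W_\alpha-G_1\operatorname{Re}A^2-2G_2\operatorname{Re}A,\tag{17}$$

where

$$W_\alpha=\frac{\nu-\rho}{2}S_\alpha^2+\frac r2\sum_j|A_{\alpha j}|^4+2\operatorname{Re}P_\alpha,\qquad P_\alpha=A_{\alpha1}A_{\alpha2}A_{\alpha3}.$$

We call a stationary solution *stable* if it has no positive eigenvalue. Equivalently, $\mathcal F$ has a nonnegative second derivative along every curve through it. Solutions related by phase shifts that leave $\mathcal F$ invariant are identified.

### C. Linear stability: reduction to one triad

*Phases.* Consider a stable solution. Rotating the phase of $A_{\alpha2}$ shows that $P_\alpha$ is real and nonnegative. Rotating $A$ and $A_{02}$ in opposite senses shows that $A^2\ge0$ for 2:1 forcing, and that $A\ge0$ for 1:1 forcing. The phase symmetries then make all amplitudes nonnegative, except possibly when $A=0$ and $A_{02}A_{03}\neq0$. That case is unstable, because $\mathcal F$ is then strictly concave under a transfer of intensity between $A_{02}$ and $A_{03}$.

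At a solution with nonnegative amplitudes, the Hessian splits into a real and an imaginary block. Moreover,

$$\mathcal F(\{A_{\alpha j}\})\ge\mathcal F(\{|A_{\alpha j}|\}).$$

An imaginary perturbation changes the moduli at first order only where the amplitude vanishes. The inequality therefore shows that the imaginary block is nonnegative whenever the real block is. So it suffices to test real perturbations. We call the solution *strictly stable* if the real block is positive definite.

*Exclusion of superpositions.* Divide the modes into groups. Each rotated triad is one group. The remaining group is the aligned triad for 2:1 forcing, and the pair $(A_{02},A_{03})$ for 1:1 forcing.

Multiply the amplitudes of an occupied group by $\sqrt y$. Because $\nu\ge\rho$, $r>0$ and $P_\alpha\ge0$, its $W_\alpha$ has a positive second derivative in $y$. The forcing term is linear in $y$ or constant. If two groups are occupied, transfer intensity from one to the other at fixed $S$. The first two terms of Eq. (17) do not change, so $\mathcal F$ has a negative second derivative. Hence *a stable solution has at most one occupied group*. This excludes all superlattice and quasiperiodic superpositions of these groups.

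The modes of an empty rotated triad decay at the rate

$$\mu=\nu S-\eta .$$

## V. Stable solutions of the forced amplitude equations

### A. Solutions within the aligned triad

For 2:1 forcing the solutions of this subsection are known [7,8]. We need them for both resonances, and with stability against all other triads. Let the amplitudes be $(A,B_2,B_3)$ and put $Z=B_2^2+B_3^2$. Then

$$\mathcal F=-\eta(A^2+Z)+\tfrac12A^4+\rho A^2Z+\tfrac12Z^2+r(B_2B_3)^2-2AB_2B_3-G_1A^2-2G_2A .\tag{18}$$

The basic state is stationary only for 2:1 forcing, and it is stable for $\eta\le-G_1$. Three further cases remain.

**(L) Locked stripes: $A>0$, $B_2=B_3=0$.** Stationarity gives $\eta=A^2-g/A$. Real perturbations of $A$ decay at the rate $2A^2+G_2/A$. The other two modes decay at the rates $\rho A^2-\eta\pm A$. The stability condition is therefore

$$g(A)\ge A^2(1-rA).\tag{19}$$

**(D) Distorted hexagons: $B_2=B_3=B>0$.** The stationary equations are equivalent to

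$$\eta=\rho A^2-A+(1+\rho)B^2,\qquad g(A)=(1-rA)(A^2-B^2).\tag{20}$$

The perturbation $B_{2,3}=B\pm b$ changes $\mathcal F$ by $4(A-rB^2)b^2+O(b^4)$. Stability thus requires $rB^2\le A$, and in particular $A>0$ and $g>0$. If $rA>1$, Eq. (20) gives $B>A$, which violates this requirement. Hence $0<B<A<1/r$, and then the requirement holds strictly.

For symmetric perturbations we eliminate $B^2$, in which $\mathcal F$ is strictly convex. The resulting function $f(A,\eta)$ has $\partial_A\partial_\eta f=-2(1-rA)/(1+\rho)<0$. So $\partial_A^2f$ has the sign of $d\eta/dA$ along the branch, and the solution is stable exactly where $d\eta/dA\ge0$.

By Eq. (20), the branch exists where Eq. (19) fails. This happens for some $A>0$ if and only if

$$G_1<G_{1c}=\frac1{4r}\qquad\text{or}\qquad G_2<G_{2c}=\frac{4}{27r^2},\tag{21}$$

respectively. The branch always has a stable part, since its ends lie on the stripe branch, along which $\eta$ increases with $A$.

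**(O) Oblique stripes: $B_2>B_3$.** Here $Z$ and $B_2B_3$ are local coordinates. With $\theta=r\eta-1/r-G_1$, Eq. (18) becomes

$$\mathcal F=\tfrac12(Z-\eta+\rho A^2)^2+r\Big(B_2B_3-\frac Ar\Big)^2+\theta A^2-\frac{\rho^2-1}{2}A^4-2G_2A-\frac{\eta^2}{2}.$$

The stable solutions are thus given by $Z=\eta-\rho A^2$, $rB_2B_3=A$ and

$$G_2=A\,[\theta-(\rho^2-1)A^2],\qquad \theta\ge3(\rho^2-1)A^2 .\tag{22}$$

For $G_2=0$ this forces $A=B_3=0$ and $\theta\ge0$, which describes pure stripes at $60^\circ$ to the imposed ones.

For $G_2>0$ these stripes acquire two weaker components. Indeed, Eq. (22) gives $Z\ge r^{-2}+(2\rho+3)A^2$. The polynomial $x^2-Zx+A^2/r^2$, whose roots are $B_2^2$ and $B_3^2$, is then negative at $x=A^2$. It follows that $B_3<A<B_2/2$. We count this state as stripes. It is stable at large $\eta$ for every $G_2$.

Finally, the empty triads are damped in all three cases. We have $\mu\ge\rho S-\eta$, and the right side is at least $A$ for (L), equals $A+rB^2$ for (D), and equals $rZ$ for (O).

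### B. Rotated solutions

Now let a rotated triad be occupied. By Sec. IV C we have $A_{02}=A_{03}=0$, and also $A=0$ for 2:1 forcing. At fixed $A$, the rotated amplitudes are governed by Eq. (18) without forcing and with $\eta$ replaced by $\eta-\nu A^2$.

If these amplitudes are not all equal, label them so that $B_2>B_3$. Equation (22) then leaves a single mode, with amplitude $B\ge1/r$. If they all equal $H$, the perturbation $\pm b$ used above requires $H\le1/r$. By permutation symmetry it represents all perturbations of the triad with zero sum.

This leaves **rotated stripes (RS)** and **rotated hexagons (RH)**:

$$\begin{aligned}&\text{(RS)}&&\eta=B^2+\nu A^2,&&\mu=nB^2,&&B\ge1/r,\\ &\text{(RH)}&&\eta=(1+2\rho)H^2-H+\nu A^2,&&\mu=H+(3\nu-2\rho-1)H^2,&&H\le1/r.\end{aligned}\tag{23}$$

In both cases $\mu>0$, and the resonant mode is stationary if

$$g(A)=A(\mu-nA^2).\tag{24}$$

The pair $A_{02},A_{03}$ does not grow if and only if

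$$A+(\nu-\rho)A^2\le\mu .\tag{25}$$

The only remaining block of the real Hessian is the one in $(A,B)$ or $(A,H)$. With $Q=\mu+(3-\nu)A^2-G_1$, it equals twice

$$\begin{pmatrix}Q&2\nu AB\\2\nu AB&2B^2\end{pmatrix}\qquad\text{or}\qquad\begin{pmatrix}Q&6\nu AH\\6\nu AH&3H[(2+4\rho)H-1]\end{pmatrix}.\tag{26}$$

### C. The threshold for $k_m=2k_c$

Here $A=0$, so Eqs. (24) and (25) hold and the matrices (26) are diagonal. Rotated stripes are stable if and only if $B\ge1/r$ and $G_1\le nB^2$. Rotated hexagons are stable if and only if

$$\frac{1}{2+4\rho}\le H\le\frac1r,\qquad G_1\le H+(3\nu-2\rho-1)H^2 .\tag{27}$$

The last bound increases with $H$ and equals $G_1^*$ at $H=1/r$. So stable rotated hexagons exist exactly for $G_1\le G_1^*$, and strictly stable ones for $G_1<G_1^*$. Their interval closes at $\eta=(\rho+2)/r^2$. Since

$$G_1^*=\frac2r+\frac{3(\nu-\rho)}{r^2}\ge8G_{1c},$$

they outlast the aligned hexagons.

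Straining the triad does not raise this threshold, provided that the strain only lowers the growth rates of nonresonant modes to $\eta_j\le\eta$. To see this, let a stable three-mode state have amplitudes $a_1\ge a_2\ge a_3>0$. Raise $a_1^2$ by $t$ and multiply $a_2^2$ and $a_3^2$ by $1-t/(a_2^2+a_3^2)$. This keeps $S$ fixed, and at $t=0$

$$0\le\frac{d^2\mathcal F}{dt^2}\le-\frac{3r}{2}+\frac{a_2a_3}{2a_1^3}+\frac{2a_2a_3}{a_1(a_2^2+a_3^2)}\le\frac32\Big(\frac1{a_1}-r\Big).$$

Hence $a_1\le1/r$. The linear growth rates of the three modes equal $\rho S-ra_j^2-a_1a_2a_3/a_j^2$.

If the triad does not contain the resonant mode, stability against that mode gives

$$G_1\le\nu S-\eta_1\le(\nu-\rho)S+ra_1^2+a_1\le G_1^*.$$

If it does, compare the growth rate $\eta+G_1$ of the resonant mode with that of the larger of the other two modes. This gives $G_1\le ra_1^2+a_1\le2/r\le G_1^*$.

### D. The threshold for $k_m=k_c$

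Now $A>0$. For rotated stripes the first matrix (26) is nonnegative if and only if $B^2\ge(2\nu+3)A^2$. Condition (25) then holds automatically, because

$$\mu-(\nu-\rho)A^2\ge\tfrac45nB^2\ge\tfrac45B>A .$$

For rotated hexagons the second matrix is nonnegative if and only if $H>1/(2+4\rho)$ and

$$A^2\le\frac{\mu}{D(H)},\qquad D(H)=\frac{12\nu^2H}{(2+4\rho)H-1}+\nu-3 .\tag{28}$$

As $H$ increases to $1/r$, the rate $\mu$ increases to $\mu_*=G_1^*$, and $D(H)$ decreases to $D_*$. From $n\ge r$ we have

$$\mu_*\ge\frac{2n}{r^2},\qquad 3n<D_*=\frac{4n^2+10n+nr-2r}{2+r}\le\frac{5n^2}{r}.\tag{29}$$

Every stable rotated hexagon thus has $A^2\le\mu_*/D_*<\mu_*/(3n)$. In this range $A(\mu_*-nA^2)$ increases with $A$. Equation (24) therefore gives

$$G_2\le A(\mu_*-nA^2)\le(D_*-n)\left(\frac{\mu_*}{D_*}\right)^{3/2}=G_2^* .\tag{30}$$

Conversely, take $H=1/r$ and $0<A^2\le\mu_*/D_*$. Then $(\nu-\rho)A^2<\mu_*/3$. Since $n\mu_*\ge2$, we also have $A<\mu_*/\sqrt6$. So Eq. (25) holds strictly, and every $G_2\le G_2^*$ is attained by a stable hexagon. For $G_2<G_2^*$, a slightly smaller $H$ makes all inequalities strict. Finally, Eq. (29) yields

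$$G_2^*\ge\tfrac23\sqrt{8/5}\;r^{-2}>5G_{2c}.$$

This completes the classification.

> *Let $1<\rho\le\nu$. The stable stationary solutions of Eq. (16) are exactly the basic state and the patterns (L), (D), (O), (RS) and (RH), under the conditions stated above. They are strictly stable when these conditions hold strictly. Stable hexagons, (D) or (RH), exist for some $\eta$ if and only if $G_1\le G_1^*$ or $G_2\le G_2^*$, respectively.*

## VI. Results for the full model

We now set $\rho=\nu=2$, so that $G_1^*=2$ and $G_2^*=\frac{20}{13}\sqrt{6/13}\approx1.045$. The lattice $\Gamma$, the parameter $\eta$ and the amplitude $G_i$ are fixed, and $\delta\to0$.

### A. Periodic cells

Consider stationary solutions of Eq. (3) that lie in a fixed small neighborhood of the homogeneous state and have no growing eigenvalue. Multiply Eq. (15) by $\mathcal U$ and average over the cell. This gives

$$\|\mathcal U\|^4\le C\big(|\delta|\,\|\mathcal U\|^3+\delta^2\|\mathcal U\|^2+|\delta|^3\|\mathcal U\|+\|\mathcal U\|^5\big),$$

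so $\mathcal U=O(\delta)$. Along a subsequence, the rescaled amplitudes converge to a stationary solution of Eq. (16). The rescaled Jacobians converge as well. The limit is therefore stable and belongs to the list of Sec. V.

Conversely, take a strictly stable solution from that list. Real amplitudes correspond to the invariant subspace of fields that are even under $\mathbf x\to-\mathbf x$. The Jacobian is invertible on this subspace. The implicit function theorem thus gives an exact stationary solution with

$$u_1=\frac\delta\gamma\,U+O(\delta^2).\tag{31}$$

By Sec. IV C, the phase shifts of $U$ form an isolated set of local minima of $\mathcal F$, with value $\mathcal F_0$ say. For small $\zeta>0$, the component of $\{\mathcal F<\mathcal F_0+\zeta\}$ that contains $U$ is a small neighborhood of these phase shifts. Its boundary contains no critical point, since the polynomial $\mathcal F$ has finitely many critical values. The flow of Eq. (16) points strictly inward there, and so does the exact reduced flow for small $\delta$.

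Because the center manifold attracts with asymptotic phase, an open set of solutions of Eq. (3) stays close to this pattern for all $t\ge0$, up to a possible drift of its free phases. We conclude:

> *For $G_i<G_i^*$, suitable $\eta$ and small $\delta$, the Lengyel–Epstein model has stationary rotated hexagons that are surrounded by such a trapping region. For $G_i>G_i^*$, every small stationary solution without a growing eigenvalue approaches the basic state or one of the stripe states (L), (O), (RS) as $\delta\to0$.*

By Eqs. (12) and (13), the critical 2:1 modulation in the original variables is, to leading order,

$$\tilde G^*=\frac{32\,u_0(u_0^2+1)^2}{c\,(u_0^2-1)(1+5z)^2}\;\delta^2 .$$

### B. Arbitrary perturbations in the plane

We finally linearize about a solution (31) in $L^2(\mathbb R^2)$. Locked stripes of this form exist for every $A>0$, since the argument above also applies to even functions of $x$ alone. The spectrum is the union of the eigenvalues for all Bloch vectors $\boldsymbol\xi$. We reduce the Bloch problem by the Lyapunov–Schmidt method, as in Ref. [14].

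By Eq. (7), the linearization is $L+\mathbf bV$, where

$$V\hat{\mathbf w}=\frac{\delta^2}{\gamma}\big(\eta+U-U^2+2G_1\cos2k_cx\big)\hat u-\frac{\delta}{\gamma}h'U\hat\psi+O(\delta^2)\hat\psi+O(\delta^3)|\hat{\mathbf w}|.\tag{32}$$

Take a sequence $\delta\to0$, $\boldsymbol\xi\to\boldsymbol\xi_0$, with eigenvalues $\lambda=\Sigma\,\delta^2/(\tau_0\gamma)$ such that $\operatorname{Re}\Sigma$ is bounded below. Since $V=O(\delta)$, we have $\lambda\to0$.

Let $\mathbf p$ run through the finitely many critical vectors in $\boldsymbol\xi_0+\Gamma$, and put

$$s_p=|\mathbf p+\boldsymbol\xi-\boldsymbol\xi_0|^2,\qquad q_p=\frac{\sqrt\gamma\,(s_p-k_c^2)}{2k_c\delta}.$$

Split the eigenfunction into the modes $X_p\,\mathbf e(s_p)\,e^{i(\mathbf p+\boldsymbol\xi-\boldsymbol\xi_0)\cdot\mathbf x}$ and a part $\mathbf w^\perp$ in the complementary spectral subspace of $L$. On that subspace $\lambda-L$ has a uniformly bounded inverse.

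On the critical modes Eq. (10) gives $\hat\psi=O(\delta|qX|)$, where $(qX)_p=q_pX_p$. Hence $\mathbf w^\perp=O(\delta^2)(|X|+|qX|)$, and its feedback through $V$ is smaller by another factor $\delta$. Projection onto the critical modes gives

$$\Sigma X=-[1+o(1)]\,q^2X+\mathcal JX+\beta\,\mathcal M\,qX+o(|X|+|qX|).\tag{33}$$

Here $\mathcal M$ and $\mathcal J$ are the real symmetric matrices of multiplication by $U$ and by $\eta+U-U^2+2G_1\cos2k_cx$, restricted to the modes $\mathbf p$. The coefficient $\beta=k_ch'/(2h\sqrt\gamma)$ multiplies a quadratic gradient term of the kind known from unforced hexagons [15]. By Eq. (12),

$$\kappa\equiv\frac{\beta^2}{4}=\frac{5z}{12(1+5z)}\,\frac{(u_0^2-1)^2}{u_0^2(u_0^2+1)}<\frac1{12}.\tag{34}$$

Normalize $|X|=1$. The scalar product of Eq. (33) with $X$ shows that $|qX|$ and $\Sigma$ are bounded. Then $q^2X$ is bounded too, so $X_p\to0$ and $q_pX_p\to0$ whenever $|q_p|\to\infty$. Along a subsequence we obtain in the limit

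$$\operatorname{Re}\Sigma=\langle X,\mathcal JX\rangle-|qX|^2+\beta\operatorname{Re}\langle\mathcal MX,qX\rangle .\tag{35}$$

If $\boldsymbol\xi_0\notin\Gamma$, the two geometric facts of Sec. IV A give $\mathcal M=0$ and $\mathcal J=-\mu$, so these perturbations decay. We may therefore take $\boldsymbol\xi_0=0$. Then $\mathcal J$ is the Jacobian of Eq. (16).

*Locked stripes.* Completing the square in Eq. (35) gives

$$\operatorname{Re}\Sigma\le\langle X,(\mathcal J+\kappa\mathcal M^2)X\rangle.$$

The matrix $\mathcal M$ acts only on the pairs $(\mathbf k_{02},-\mathbf k_{03})$ and $(\mathbf k_{03},-\mathbf k_{02})$. There it has eigenvalues $\pm A$, and $\mathcal J=-\mu+\mathcal M$. All eigenvalues of $\mathcal J+\kappa\mathcal M^2$ are negative, except possibly

$$\Sigma_*=A-(1-\kappa)A^2-\frac{g(A)}{A}.\tag{36}$$

This value is attained. Choose $\boldsymbol\xi$ along $y$ and proportional to $\delta$, such that $q\to\beta A/2$ on the first pair. Then $(1,1)$ is an eigenvector of the limit of Eq. (33), with eigenvalue $\Sigma_*$. The reduced matrix is analytic in $\Sigma$ and converges locally uniformly. By Hurwitz's theorem, a true eigenvalue converges to $\Sigma_*$.

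For small $\delta$, locked stripes are thus stable in the plane, with a spectral gap, if $\Sigma_*<0$. They are unstable if $\Sigma_*>0$. We have $\Sigma_*<0$ for all $A>0$ exactly when

$$G_1>\frac{1}{4(1-\kappa)}\qquad\text{or}\qquad G_2>\frac{4}{27(1-\kappa)^2},\tag{37}$$

respectively. These values are strictly larger than those in Eq. (21).

*Rotated hexagons.* Take a stable solution (RH), for which $\mathcal J\le0$ and $\mu=H+H^2$. The empty rotated triads contribute negatively to Eq. (35). So do the two aligned pairs if $A+\kappa A^2<\mu$, by the preceding estimate. It remains to treat the occupied triad $\pm\mathbf p_j$ together with $\pm\mathbf k_1$.

If $|\boldsymbol\xi/\delta|\to\infty$, at most one antipodal pair of this triad has bounded $q_p$. The $\beta$ term then vanishes, and $\operatorname{Re}\Sigma\le0$.

Otherwise $q_{\pm p_j}=\pm q_j$ in the limit. Put $y_j^\pm=(X_{p_j}\pm X_{-p_j})/\sqrt2$ and $Y^\pm=\sum_jy_j^\pm$, and define $y_0^\pm$ likewise for $\mathbf k_1$. We have $(\mathcal MX)_j^\pm=\pm H(Y^\pm-y_j^\pm)$ and $(qX)_j^\pm=q_jy_j^\mp$. The diagonal terms cancel in the real part, leaving

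$$\operatorname{Re}\langle\mathcal MX,qX\rangle=H\operatorname{Re}\sum_jq_j\big(Y^{+*}y_j^--Y^{-*}y_j^+\big).$$

By the Cauchy–Schwarz inequality and Eq. (34), the last two terms of Eq. (35) sum to at most

$$3\kappa H^2\big(|Y^+|^2+|Y^-|^2\big)\le\tfrac14H^2\big(|Y^+|^2+|Y^-|^2\big).$$

On the other hand,

$$\begin{aligned}-\langle X,\mathcal JX\rangle={}&2H(1-H)\sum_{j=1}^3|y_j^+|^2+(4H^2-H)|Y^+|^2+8AH\operatorname{Re}(y_0^{+*}Y^+)\\&+(\mu+A^2-G_1)|y_0^+|^2+(\mu-A^2+G_1)|y_0^-|^2+H|Y^-|^2 .\end{aligned}$$

We use $\sum_j|y_j^+|^2\ge|Y^+|^2/3$ and minimize over $y_0^\pm$. Since $H\le1$, it follows that $\operatorname{Re}\Sigma\le0$ whenever

$$\frac{10H-1}{3H}-\frac{16A^2}{\mu+A^2}\ge\frac14 .\tag{38}$$

For 2:1 forcing $A=0$, and Eq. (38) holds for all $H\ge4/37$. For 1:1 forcing, both Eq. (38) and $A+\kappa A^2<\mu$ hold when $H$ is close to one and $A^2\le2/5$. By Eq. (24), this range contains every $G_2\le1$. We conclude:

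> *For every $G_1<2$, and for every $G_2\le1$, there are rotated hexagons whose growth rates in the whole plane are at most $o(\delta^2)$. They have no instability on the time scale of the amplitude equations.*

## VII. Summary and conclusions

We have classified the stable patterns of resonantly forced amplitude equations with all orientations admitted. The classification gives the exact forcing amplitudes (2) that are needed to suppress hexagons. For the Lengyel–Epstein model near a degenerate point, three thresholds must be distinguished:

| Threshold | 2:1 | 1:1 |
|---|---|---|
| Aligned hexagons disappear | $1/4$ | $4/27$ |
| Locked stripes become stable in the plane for all $\eta$ | $1/[4(1-\kappa)]$ | $4/[27(1-\kappa)^2]$ |
| Hexagons of all orientations become unstable | $2$ | $\frac{20}{13}\sqrt{6/13}$ |

Between the second and third thresholds, stable locked stripes coexist with rotated hexagons. For 2:1 forcing these hexagons are metastable, since moving them into the aligned triad lowers $\mathcal F$ by $G_1H^2$. This suggests an experiment in which hexagons are first imprinted at a finite angle and the stripe illumination is then increased. They should withstand about eight times the modulation that removes aligned hexagons, or seven times for 1:1 forcing.

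The results have limits. For the full model, the third threshold concerns patterns at the critical wave number; the argument for strained triads in Sec. V C neglects quadratic gradient terms. In the plane we have not excluded hexagon instabilities slower than order $\delta^2$, nor treated the narrow range $1<G_2<G_2^*$. Some restriction such as $\rho\le\nu$ is needed, because superlattice patterns can be stable for other kinetics [11]. Traveling forcing, for which the functional (17) is lost, is not covered.
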